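# Finitely based permutation properties are strongly testable with a linear exponent

Claude

*Autonomous unpublished manuscript*

**Abstract**

Klimošová and Král' proved that every hereditary permutation property can be tested in the Kendall's tau distance by inspecting a random subpermutation of bounded order. We show that order $O(\varepsilon^{-(k+1)}\log(1/\varepsilon))$ suffices if the property is defined by finitely many forbidden subpermutations, one of which has order $k$. The best previous bound, due to Fox and Wei, is a polynomial whose degree is doubly exponential in $k$. Linear growth of the exponent is optimal: for every large $k$, there is a single forbidden permutation of order $k$ that requires samples of order $\varepsilon^{-\Omega(k)}$, even with two-sided error. With infinitely many forbidden subpermutations, the required order can grow arbitrarily fast.

## 1 Introduction

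A property tester looks at a small random part of a large object and decides whether the object has a given property or is far from having it. All hereditary properties of graphs can be tested with samples of bounded size [1], but the general bounds are enormous. Finding out which properties admit polynomial bounds is a central problem of the area, see the survey [8]. We address this problem for permutations.

We first fix the terminology. A permutation $\pi$ of *order* $N$ is a bijection of $[N]=\{1,\dots,N\}$, and we identify it with its set of points $(x,\pi(x))$. The two coordinates of a point are its *position* and its *value*. The relative order of any subset of the points defines a *subpermutation* of $\pi$. We say that $\pi$ *contains* its subpermutations and *avoids* all other permutations. A *random subpermutation* of order $M$ is given by a uniformly chosen set of $M$ points.

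A set $\mathcal P$ of permutations is a *hereditary property* if it is closed under taking subpermutations. It is *finitely based* if it consists of the permutations avoiding all members of some finite set. We write $\mathrm{Av}(\sigma)$ for the property of avoiding $\sigma$.

Let $\pi$ and $\tau$ have order $N$. A pair of positions is *discordant* if $\pi$ and $\tau$ order its values differently. The *Kendall's tau distance* $\mathrm{dist}_K(\pi,\tau)$ is the number of discordant pairs divided by $\binom N2$. The *rectangular distance* is
$$\mathrm{dist}_\square(\pi,\tau)=\frac1N\max_{I,J}\bigl||\pi(I)\cap J|-|\tau(I)\cap J|\bigr|,$$
where $I$ and $J$ range over intervals of $[N]$. The distance of $\pi$ from $\mathcal P$ is its minimum distance from a member of $\mathcal P$ of order $N$. We set it to $1$ if there is no such member.

Hoppen, Kohayakawa, Moreira and Sampaio [10] showed that hereditary properties are testable through subpermutations in the rectangular distance. Testability in the Kendall's tau distance, known as strong testability, was established by Klimošová and Král' [11].

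**Theorem 1** ([11]). *For every hereditary property $\mathcal P$ and every $\varepsilon>0$, there is $M_0$ with the following property. If $\pi$ has order at least $M_0$ and $\mathrm{dist}_K(\pi,\mathcal P)\ge\varepsilon$, then a random subpermutation of $\pi$ of order $M_0$ belongs to $\mathcal P$ with probability at most $\varepsilon$.*

Their proof gives a bound of Ackermann type on $M_0$, even for $\mathcal P=\mathrm{Av}(\sigma)$, see [6]. Fox and Wei [5] obtained a polynomial bound for $\mathrm{Av}(\sigma)$. As reported in [7], the degree of their polynomial is $2^{2^{O(k)}}$, where $k$ is the order of $\sigma$. Garbe, Hladký, Kun and Pekárková [7] gave a non-quantitative proof using permutation limits, and a recent account of the subject can be found in [12]. In the rectangular distance, large permutations can be tested with two-sided error within a polynomial bound that does not depend on the property [6].

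We determine the optimal exponent in Theorem 1 up to an absolute constant factor. If $\mathcal P$ is finitely based and excludes some permutation of order $k$, then one can take
$$M_0=O\bigl(\varepsilon^{-(k+1)}\log(1/\varepsilon)\bigr)$$
(Theorem 6). The other forbidden permutations affect only the implicit constant. The same argument gives $\mathrm{dist}_K(\pi,\mathcal P)=O(\mathrm{dist}_\square(\pi,\mathcal P)^{1/(k+1)})$ (Theorem 7), which is a quantitative form of the second main result of [11]. It also shows that a permutation $\varepsilon$-far from $\mathrm{Av}(\sigma)$ contains $\sigma$ with density at least $\varepsilon^{k(k+1)+o(1)}$ (Corollary 8).

Each of these three exponents has the right order of magnitude, already for a single forbidden permutation (Theorem 11). In particular, no polynomial of fixed degree bounds $M_0$ for all the properties $\mathrm{Av}(\sigma)$. The constant in the lower bound is very small, and we do not determine the best one. Finally, the assumption of a finite basis cannot be dropped: no function of $\varepsilon$ bounds the sample size for all hereditary properties (Theorem 12). This last statement is an analogue of a result of Alon and Shapira [2] on graphs. Our lower bounds apply to all testers that see a random subpermutation.

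The upper bound uses several earlier ideas. Our templates correspond to the expansions of patterns in [11], and splitting an interval so that each part misses a row corresponds to the reductions used there. Fox and Wei [6] applied the Marcus–Tardos theorem to permutation testing. Lemma 3 is a quantitative relative of results in [3, 7], and the nets of Section 3 are those of Haussler and Welzl [9]. The linear exponent comes from refining all intervals simultaneously in $k-1$ stages, each of which costs one factor of $1/\varepsilon$.

## 2 Decompositions

In this section, we decompose a point set that avoids a fixed permutation. A set $S\subseteq[N]\times[N]$ is *generic* if no two of its points share a position or a value. The *pattern* of such a set is the permutation given by the relative order of its points.

For a positive integer $R\le N$, the *$R$-rows* are the intervals $\{y\in[N]:\lceil yR/N\rceil=i\}$, $i\in[R]$. Each has at most $2N/R$ elements. If $R$ divides $R'$, then every $R'$-row is contained in an $R$-row. An interval $I$ of positions *meets* a row $J$ if $S$ has a point in $I\times J$.

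We use the following theorem of Marcus and Tardos.

**Theorem 2** ([13]). *For every permutation $\sigma$, there is an integer $c$ such that, for every $R$, every subset of $[R]\times[R]$ with more than $cR$ elements has a generic subset with pattern $\sigma$.*

We also use the Erdős–Szekeres theorem [4]: every sequence of $m^2$ distinct numbers has a monotone subsequence of length $m$.

**Lemma 3.** *Let $\sigma$ be a permutation of order $k\ge2$. There is $C_0$ such that, if the pattern of a generic set $S\subseteq[N]\times[N]$ avoids $\sigma$ and $R\le N$, then $[N]$ can be partitioned into at most $C_0R$ intervals, each meeting at most $k-1$ of the $R$-rows.*

*Proof.* Let $c$ be as in Theorem 2. Scan $[N]$ from the left and close the current interval as soon as it meets $c+1$ rows. If $R$ intervals were closed, Theorem 2 applied to their incidences with the rows would give a copy of $\sigma$ in $S$. Hence we obtain at most $R$ intervals, each meeting at most $c+1$ rows.

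Scan each of these intervals again, and close a subinterval as soon as it meets $k$ rows. If $k$ subintervals met the same $k$ rows, then $S$ would contain every permutation of order $k$. So each interval has at most $(k-1)\binom{c+1}{k}$ closed subintervals. Make the last position of every closed subinterval an interval of its own. The resulting partition has the required properties. □

Fix integers $r$ and $K$, and call the $r$-rows *bands*. A *template* in an interval $I$ consists of a non-empty set $A$ of bands, an interval $J_a\subseteq a$ for each $a\in A$, and points $p_{a,1},\dots,p_{a,K}\in S\cap(I\times J_a)$ for each $a\in A$, such that

- $p_{a,i}$ lies to the left of $p_{a',i'}$ whenever $i<i'$, and
- each sequence $p_{a,1},\dots,p_{a,K}$ is monotone.

The intervals $J_a$ are the *ranges* of the template. Informally, a template is a family of monotone sequences that exhibits every way of interleaving up to $K$ of their points.

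**Lemma 4.** *Let $\sigma$ be a permutation of order $k\ge2$ and let $K$ be a positive integer. There is $C_1$ with the following property. Suppose that $r^k\le N$ and that the pattern of a generic set $S\subseteq[N]\times[N]$ avoids $\sigma$. Then there are a partition $\mathcal I$ of $[N]$ into at most $C_1r^k$ intervals, a union $Y$ of $r^k$-rows with $|Y|\le C_1N/r$, and an assignment of templates to some intervals of $\mathcal I$ such that*

- *all ranges of the assigned templates are pairwise disjoint, and*
- *if $I\in\mathcal I$ is not a singleton, $(x,y)\in S$, $x\in I$ and $y\notin Y$, then $I$ is assigned a template whose set of bands includes the band of $y$.*

*Proof.* The implicit constants in this proof depend only on $\sigma$ and $K$. We maintain a set $Y$ and a partition of $[N]$ into *active* and *finished* intervals. A point of $S$ is *alive* if its value is not in $Y$. We write $A(I)$ for the set of bands containing an alive point with position in $I$. Finished intervals will always satisfy the second conclusion of the lemma, and enlarging $Y$ preserves this.

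The construction has stages $j=1,\dots,k-1$. At the start of stage $j$, the following holds:

- the partition has $O(r^j)$ intervals,
- $Y$ is a union of $r^j$-rows, and
- $|A(I)|\le k-j$ for every active interval $I$.

For $j=1$, take $Y=\emptyset$ and the partition from Lemma 3 with $R=r$, with all intervals active.

Stage $j$ begins by repeating the following step as long as possible. Find an active interval $I$ that has a template whose set of bands is $A(I)$, whose ranges are $r^{j+1}$-rows and whose points are alive. Assign this template to $I$, declare $I$ finished, and add the ranges to $Y$.

The set $Y$ is a union of $r^{j+1}$-rows throughout, and each new range contains an alive point. So the new ranges are disjoint from all earlier ones. The number of values added to $Y$ during the stage is at most
$$O(r^j)\cdot(k-1)\cdot 2N/r^{j+1}=O(N/r).$$

When the step is no longer possible, declare the active intervals with $A(I)=\emptyset$ finished. Cut the remaining active intervals into *pieces* using the partition from Lemma 3 with $R=r^{j+1}$. There are $O(r^{j+1})$ pieces in total. Scan each piece of an active interval $I$ from the left, and close a subinterval as soon as it contains an alive point in every band of $A(I)$.

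We claim that fewer than $L=(k-1)^{k-1}K^{2^{k-1}}$ subintervals of a piece are closed. Suppose otherwise, and select in each closed subinterval one alive point from each band of $A(I)$. The piece meets at most $k-1$ of the $r^{j+1}$-rows, and $|A(I)|\le k-1$. Hence there are $K^{2^{k-1}}$ subintervals whose selected points use the same rows. Apply the Erdős–Szekeres theorem once for each band. This leaves $K$ subintervals whose selected points form a template, so the step above could have been applied to $I$. The claim follows.

Make the last position of each closed subinterval a finished singleton. What remains of the subintervals, including the final unclosed one of each piece, becomes the new collection of active intervals. Each of them misses a band of the set $A(I)$ of its parent. The partition now has $O(r^{j+1})$ intervals, so the three conditions hold for $j+1$.

After stage $k-1$, there are $O(r^k)$ intervals, the active ones contain no alive point, and $|Y|=O(N/r)$. This proves the lemma. □

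## 3 Testing

We now use the templates to repair a permutation. Let $\pi$ have order $N$. A generic set $S\subseteq[N]\times[N]$ is a *$\delta$-net* for $\pi$ if it intersects every product of two intervals that contains more than $\delta N$ points of $\pi$. The points of $S$ need not be points of $\pi$.

**Lemma 5.** *Let $\mathcal P$ be a finitely based hereditary property that excludes a permutation of order $k\ge2$. There is $C_2$ such that, if $\pi$ has a $\delta$-net whose pattern is in $\mathcal P$, then $\mathrm{dist}_K(\pi,\mathcal P)\le C_2\delta^{1/(k+1)}$.*

*Proof.* Let $K$ be the largest order in a finite set of forbidden permutations defining $\mathcal P$. Let $N$ be the order of $\pi$ and let $S$ be the net. We may assume that $\delta<1$. If $\delta N<1$, then $S$ is the point set of $\pi$, and so $\pi\in\mathcal P$. Otherwise, set $r=\lfloor\delta^{-1/(k+1)}\rfloor$. Then $r^k\le N$ and $\delta r^k\le1/r$, and it is enough to prove that $\mathrm{dist}_K(\pi,\mathcal P)=O(1/r)$.

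Apply Lemma 4 to $S$. Call a position $x$ *regular* if its interval in $\mathcal I$ has a template whose set of bands includes the band of $\pi(x)$. We first show that only $O(N/r)$ positions are irregular.

Let $\mathcal I'$ be the common refinement of $\mathcal I$ and the partition from Lemma 3 with $R=r^k$. It has $O(r^k)$ intervals. By Lemma 4, a position $x\in I'\in\mathcal I'$ is regular unless one of the following holds:

1. $\pi(x)\in Y$;
2. $\{x\}\in\mathcal I$;
3. $I'$ does not meet the $r^k$-row containing $\pi(x)$.

Indeed, if none of these holds, then $S$ has a point with position in $I'$ and value in the $r^k$-row of $\pi(x)$. That row is disjoint from $Y$ and lies in the band of $\pi(x)$.

The first case accounts for $O(N/r)$ positions and the second for $O(r^k)$. The rows not met by a given $I'$ form at most $k$ intervals of values. Since $S$ is a net, the third case accounts for at most $k\delta N$ positions in each $I'$. As $\delta N\ge1$, the total is $O(N/r+\delta r^kN)=O(N/r)$.

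If no template was assigned, then all positions are irregular. In that case $r=O(1)$ and there is nothing to prove. Otherwise, we associate an interval $I(x)$ carrying a template with each position $x$. It is the last such interval starting at or before $x$, or the first such interval if all of them start after $x$. We also choose a band $a(x)$ of this template, taking the band of $\pi(x)$ when $x$ is regular. Let $J(x)$ be the corresponding range.

Define a permutation $\tau$ of order $N$ as follows. If $J(x)$ is below $J(x')$, then $\tau(x)<\tau(x')$. On the positions sharing a range, $\tau$ is increasing or decreasing according to the direction of the template sequence in that range.

Consider positions $x_1<\dots<x_m$ with $m\le K$, and map $x_i$ to the point $p_{a(x_i),i}$ of the template of $I(x_i)$. This map preserves the horizontal order. It also preserves the vertical order given by $\tau$, because the ranges are pairwise disjoint. So every subpermutation of $\tau$ of order at most $K$ is contained in the pattern of $S$. Consequently, $\tau\in\mathcal P$.

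A discordant pair of $\pi$ and $\tau$ either includes an irregular position or has both its $\pi$-values in the same band. There are $O(N^2/r)$ such pairs. □

The main theorem follows because a random sample is a net.

**Theorem 6.** *Let $\mathcal P$ be a finitely based hereditary property that excludes a permutation of order $k\ge2$. There is $C$ such that the following holds for every $\varepsilon\in(0,1)$, with*
$$M_0=\bigl\lceil C\varepsilon^{-(k+1)}\log(2/\varepsilon)\bigr\rceil .$$
*If $\pi$ has order at least $M_0$ and $\mathrm{dist}_K(\pi,\mathcal P)\ge\varepsilon$, then a random subpermutation of $\pi$ of order $M_0$ belongs to $\mathcal P$ with probability at most $\varepsilon$.*

*Proof.* We may assume that $C_2\ge1$ in Lemma 5. Set $\delta=(\varepsilon/(2C_2))^{k+1}$ and $q=\lceil16/\delta\rceil$. Choose $C$ so that $M_0\ge q$ and $M_0\ge(2/\delta)\ln(q^4/\varepsilon)$. By Lemma 5, no $\delta$-net for $\pi$ has its pattern in $\mathcal P$. So it suffices to show that $M_0$ random points of $\pi$ form a $\delta$-net with probability at least $1-\varepsilon$.

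Let $N$ be the order of $\pi$, and split both coordinates into the $q$-rows. Each of the resulting strips contains at most $\delta N/8$ points. Hence a rectangle with more than $\delta N$ points contains a rectangle aligned with this grid that has more than $\delta N/2$ points. There are at most $q^4$ aligned rectangles. The probability that the sample misses one having more than $\delta N/2$ points is therefore at most $q^4(1-\delta/2)^{M_0}\le\varepsilon$. □

Lemma 5 also relates the two distances.

**Theorem 7.** *Let $\mathcal P$ be a finitely based hereditary property that excludes a permutation of order $k\ge2$. There is $C$ such that every permutation $\pi$ satisfies*
$$\mathrm{dist}_K(\pi,\mathcal P)\le C\,\mathrm{dist}_\square(\pi,\mathcal P)^{1/(k+1)}.$$

*Proof.* If $\tau\in\mathcal P$ and $\mathrm{dist}_\square(\pi,\tau)=\delta>0$, then the point set of $\tau$ is a $\delta$-net for $\pi$, and Lemma 5 applies. The remaining cases are trivial. □

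**Corollary 8.** *For every permutation $\sigma$ of order $k\ge2$, there is $c>0$ with the following property. If $0<\varepsilon\le1/2$, $\pi$ has order $N$ and $\mathrm{dist}_K(\pi,\mathrm{Av}(\sigma))\ge\varepsilon$, then $\pi$ contains at least $c\,(\varepsilon^{k+1}/\log(2/\varepsilon))^kN^k$ copies of $\sigma$.*

*Proof.* If $N\ge M_0$, then Theorem 6 and double counting show that the proportion of $k$-element sets of points forming $\sigma$ is at least $\frac12\binom{M_0}{k}^{-1}$. If $N<M_0$, the same bound holds because $\pi$ contains at least one copy. □

## 4 Rulers

We turn to the lower bound. In this section we work with labelled points and many forbidden configurations. Section 5 replaces these with a single forbidden permutation.

A *labelled permutation* is a permutation whose points carry integer labels such that points with smaller labels are lower. It is determined by the word formed by its labels and by the vertical order of the points with each label. Containment of labelled permutations must preserve labels.

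Fix $h\ge1$ and set $H=8(h+1)$. For $\ell=0,\dots,h$, the labels $8\ell+1,\dots,8\ell+8$ form *level* $\ell$. We denote them by the *letters* $\mathsf A,\mathsf B,\mathsf T,\mathsf S,\mathsf E,\mathsf F,\mathsf G,\mathsf Z$, with the subscript $\ell$ when needed. A *block* is an increasing sequence of points with consecutive values and a common label. An *arc* of level $\ell$ is a decreasing pair of points labelled $\mathsf T_\ell$. It *spans* the points whose positions lie between those of the pair.

Informally, a ruler is a sequence of sites in which neighbouring sites are recognized by an arc. Local constraints will force a ruler with all its arcs to pass them on to another ruler, almost twice as long. After $n$ steps, the ruler is long enough to accommodate exponentially many copies of the same process on the next level.

**Rulers.** Let $\{\mathsf I,\mathsf O\}=\{\mathsf A,\mathsf B\}$. A *ruler* of size $m$ with *input letter* $\mathsf I$ and *output letter* $\mathsf O$ is a sequence of blocks of one level with the letters
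$$(\mathsf I\;\mathsf{TOT}\;\mathsf S\;\mathsf{TOT})^m\,\mathsf I. \tag{1}$$
Each factor $\mathsf{TOT}$ is a *site*. The blocks of the $i$-th site are denoted by $P_i,O_i,Q_i$, for $i\in[2m]$. So the ruler has $m+1$ input blocks and $2m$ output blocks. We add an $\mathsf E$-block immediately after $O_1$ and an $\mathsf F$-block immediately before $O_{2m}$.

**Chains.** Let $n\ge2$. A *chain* consists of rulers $R_1,\dots,R_n$ of one level, placed from left to right, where $R_j$ has size $m_j=2^{j-1}+2$. The input letter of $R_j$ is $\mathsf A$ for odd $j$ and $\mathsf B$ for even $j$. We append a $\mathsf G$-block to $R_1$. Note that $R_{j+1}$ has $2m_j-1$ input blocks, and that they have the same label as the $2m_j$ output blocks of $R_j$.

**Nesting.** Level $0$ consists of one ruler of size $m_n$ with input letter $\mathsf A$. This ruler and the last ruler of every chain are called *hosts*. Set $b=\lfloor2^n/(n+1)\rfloor$.

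Into each host of level $\ell<h$ we insert $b$ chains of level $\ell+1$. Each chain occupies $n$ consecutive sites, one ruler per site, and is followed by a vacant site. A ruler placed in the $i$-th site comes immediately before $Q_i$. Thus there are $b^\ell$ chains of level $\ell\ge1$.

Each host of level $h$ receives $h^2$ consecutive $\mathsf Z$-blocks, whose place is specified below. Finally, every block of level $\ell$ has $\lambda b^{h-\ell}$ points, where $\lambda$ is a positive integer.

**Vertical order.** Blocks with the same label increase from left to right, with two exceptions.

- The $\mathsf T$-blocks of each ruler are ordered among themselves by giving $Q_i$ the height $2i$ and $P_i$ the height $2i+3$. Hence the arcs are exactly the pairs with one point in $P_i$ and the other in $Q_i$ or $Q_{i+1}$ of the same ruler.
- The output blocks of $R_j$ and the input blocks of $R_{j+1}$ are interleaved, so that the $i$-th input block of $R_{j+1}$ lies between the blocks $O_i$ and $O_{i+1}$ of $R_j$.

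We define two labelled permutations in this way. In $\mu(n,\lambda)$, the $\mathsf Z$-blocks of a host come immediately before its block $Q_1$. In $\nu(n,\lambda)$, they come at the end of the host, where no arc of level $h$ spans them. Neither permutation has three decreasing points with the same label, so neither has a decreasing sequence longer than $2H$.

We record three properties of $\nu(n,\lambda)$.

**(R1)** Let $X$ and $X'$ be non-empty sets of points of level $\ell$. Suppose that an arc of level $\ell-1$ spans $X\cup X'$, and that some $\mathsf T_{\ell-1}$-point lies to the right of $X$ and to the left of $X'$. Then $X$ lies in a single ruler and $X'$ lies in the next ruler of the same chain.

**(R2)** Within a ruler, the $\mathsf A$-points are increasing, and so are the $\mathsf B$-points.

**(R3)** Suppose that an arc of a ruler spans two of its points that have the same letter $\mathsf A$ or $\mathsf B$. Suppose also that a point of the next ruler with this letter lies between them vertically. Then, for some $i$, the two points lie in $O_i$ and $O_{i+1}$, and the third lies in the $i$-th input block of the next ruler.

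Property (R1) holds because an arc reaches over at most two sites, and different chains are separated by a vacant site. Property (R2) is part of the definition. For (R3), an arc spans at most one input block and at most two output blocks, which are consecutive, and the two points cannot share a block.

A labelled permutation is *forbidden* if it is of one of the following two kinds.

**(F1)** It has at most $30$ points, its labels come from two consecutive levels, it does not use the letter $\mathsf Z$, and it is contained in $\nu(n,\lambda)$ for no $n$ and $\lambda$.

**(F2)** It consists of an arc of level $h$ and a monotone sequence of $h$ points labelled $\mathsf Z_h$ spanned by the arc.

This family depends only on $h$. The permutation $\nu(n,\lambda)$ contains none of its members. Since $\mu(n,\lambda)$ differs from $\nu(n,\lambda)$ only in the positions of the $\mathsf Z$-blocks, every forbidden configuration in $\mu(n,\lambda)$ is of kind (F2) and lies within one host of level $h$.

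A *skeleton* of $\mu(n,\lambda)$ is obtained as follows. Choose a chain of level $1$, then a chain of level $2$ inserted in its last ruler, and so on up to level $h$. Take one point from each block of the ruler of level $0$ and of the chosen chains, including the $\mathsf Z$-blocks. A skeleton has $O_h(2^n)$ points. The next lemma says that it cannot be repaired by reordering points with equal labels above level $0$.

**Lemma 9.** *Let $\kappa$ be a labelled permutation with the same word of labels as a skeleton, and with the same vertical order of the points of level $0$. Then $\kappa$ contains a forbidden configuration.*

*Proof.* Suppose that it does not. We refer to the points of $\kappa$ by their roles in the skeleton, and write $p_i,o_i,q_i$ for the points representing $P_i,O_i,Q_i$. All vertical comparisons are made in $\kappa$. A ruler of size $m$ is *sound* if $p_i$ and $q_{i+1}$ form an arc for every $i<2m$. The ruler of level $0$ is sound.

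Assume that the host of level $\ell-1$ is sound, and let $R_1,\dots,R_n$ be the chosen chain of level $\ell$. We show that all its rulers are sound.

Let $X\subseteq R_j$ and $X'\subseteq R_{j+1}$ be non-empty sets without $\mathsf Z$-points such that $|X|+|X'|\le27$. If $R_j$ lies in the $i$-th site of the host, add to these sets the points $p_i,q_i,q_{i+1}$ of the host. The resulting configuration is not of kind (F1), so it is contained in some $\nu(n',\lambda')$. By (R1), we obtain the following.

**(∗)** The set $X\cup X'$ has a copy in some $\nu(n',\lambda')$ in which $X$ is mapped into one ruler and $X'$ into the next ruler of the same chain.

We start with $R_1$. Let $X$ consist of its $\mathsf G$-point and the $25$ points forming the word (1), and let $X'$ be one point of $R_2$. Because of the $\mathsf G$-point, $X$ is mapped into the first ruler of a chain, whose word (1) also has length $25$. Consecutive letters of (1) are distinct, so every point is mapped into the corresponding block. Hence $R_1$ is sound.

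Now suppose that $R_j$ is sound and has size $m$, where $j<n$. Let $p_i,o_i,q_i$ denote its points, and let $v_1,\dots,v_{2m-1}$ be the input points of $R_{j+1}$. We claim that, in the vertical order,
$$o_1<v_1<o_2<v_2<\dots<v_{2m-1}<o_{2m}. \tag{2}$$

By (∗) and (R2), the points $o_i$ are increasing and so are the points $v_i$.

Apply (∗) with $X'=\{v_1\}$ and with $X$ consisting of the first input point of $R_j$, the point $o_1$ and the $\mathsf E$-point. In any ruler, only the first input block and the first output block carry the letters $\mathsf A$ and $\mathsf B$ and precede the $\mathsf E$-block. So $o_1$ is mapped into the first output block of a ruler, and $v_1$ into an input block of the next one. This gives $o_1<v_1$. Using the $\mathsf F$-point, $o_{2m}$ and the last input point of $R_j$, we get $v_{2m-1}<o_{2m}$ in the same way.

Suppose that two of the points $v_1,\dots,v_{2m-1}$ lie between $o_i$ and $o_{i+1}$. Apply (∗) with $X=\{p_i,o_i,o_{i+1},q_{i+1}\}$ and with $X'$ consisting of these two points and a $\mathsf T$-point of $R_{j+1}$ positioned between them. By (R3), the two points are mapped into the same block. This is impossible, since a $\mathsf T$-point separates them. Hence each of the $2m-1$ gaps between $o_1,\dots,o_{2m}$ receives exactly one point, and (2) follows.

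Finally, let $i\le2m-3$. Apply (∗) with
$$X=\{o_i,o_{i+1},o_{i+2},o_{i+3},\;p_i,p_{i+1},p_{i+2},\;q_{i+1},q_{i+2},q_{i+3}\}$$
and with $X'$ consisting of the $17$ points of the word (1) of $R_{j+1}$ from $v_i$ to $v_{i+2}$. By (2) and (R3), the points $v_i,v_{i+1},v_{i+2}$ are mapped into three consecutive input blocks. The corresponding part of the word (1) has length $17$, so again every point of $X'$ is mapped into the corresponding block. Thus the required arcs are present among the four sites between $v_i$ and $v_{i+2}$. Every pair of consecutive sites of $R_{j+1}$ is covered for some $i$, so $R_{j+1}$ is sound.

By induction, the host of level $h$ is sound. Its arc $(p_1,q_2)$ spans $h^2$ points labelled $\mathsf Z_h$. The Erdős–Szekeres theorem now gives a configuration of kind (F2), a contradiction. □

## 5 Frames

In this section, we encode the labels and all forbidden configurations in one permutation of order $O(h)$. For a labelled permutation $\varphi$, we write $\varphi+s$ for the result of adding $s$ to all its labels.

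Let $\varphi_1,\dots,\varphi_D$ be a list of all labelled permutations with at most $30$ points and labels in $[16]$, together with the two configurations (F2) with their labels decreased by $8(h-1)$. Then $D$ is bounded by an absolute constant and $\sum_r|\varphi_r|=O(h)$.

Let $V$ be the set of pairs $(r,\ell)$ with $0\le\ell<h$ such that $\varphi_r+8\ell$ is forbidden. Every forbidden configuration arises in this way. The *shift* of such a pair is $s(r,\ell)=8\ell-2rH$, and different pairs have different shifts. Set $\Lambda=(2D+1)H$, and choose an integer
$$d\ge2H+2D\sum_r|\varphi_r|.$$

We describe permutations by listing their parts from left to right and giving each point a *height*. The height of a labelled point is its label. Points of smaller height are lower. Points of equal height keep their order if they belong to the same part, and otherwise they increase from left to right. The *tail* is a decreasing sequence of $d+1$ points lying below all other points.

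The permutation $\sigma$ consists of

- a decreasing sequence with the heights $\Lambda+\frac12,\Lambda-\frac12,\dots,\frac12$,
- the tail, and
- the parts $\varphi_1+2H,\ \varphi_2+4H,\ \dots,\ \varphi_D+2DH$.

There is an absolute constant $C_3\ge1$ such that, by the choice of $d$, the order of $\sigma$ can be made equal to any integer $k\ge C_3h$.

Let $\kappa$ be a labelled permutation with labels in $[H]$. The permutation $W(\kappa)$ consists of

1. a *frame* for each $(r,\ell)\in V$, which is a decreasing sequence with the heights $s+\Lambda+\frac12,\dots,s+\frac12$ for $s=s(r,\ell)$, the frames being listed by increasing shift;
2. the tail;
3. the *dummies* $\varphi_{r'}+2r'H+s(r,\ell)$ for $(r,\ell)\in V$ and $r'<r$, in the lexicographic order of $(r,\ell,r')$;
4. $\kappa$;
5. the dummies defined in the same way for $r'>r$, again in the lexicographic order.

The last three items form the *body*, and the points outside $\kappa$ are *outer*. The heights of a dummy lie in $2(r'-r)H+[H]$, and so they are outside $[H]$. Every frame includes the heights $\frac12,\dots,H+\frac12$. An *inflation* of $W(\kappa)$ is obtained by replacing each outer point with a non-empty increasing sequence having consecutive positions and values.

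**Lemma 10.** *If $\kappa$ contains a forbidden configuration, then $W(\kappa)$ contains $\sigma$. Conversely, suppose that $\kappa$ has no decreasing sequence longer than $2H$. Then every copy of $\sigma$ in an inflation of $W(\kappa)$ includes a forbidden configuration of $\kappa$.*

*Proof.* Suppose that $\kappa$ contains $\varphi_r+8\ell$ with $(r,\ell)\in V$. This copy, the tail, and the frame and the dummies of $(r,\ell)$ together form $\sigma$, with heights shifted by $s(r,\ell)$.

For the converse, we examine the decreasing sequences in the inflation. Fix $r$ and $r'$. The corresponding dummies appear in the order of increasing $\ell$, and two of them whose values of $\ell$ differ by at least two form an increasing pair of parts. So a decreasing sequence meets at most two of them. It follows that a decreasing sequence has at most $d$ points in the body. It has at most $d+1$ points in the tail, and it cannot meet both the tail and the body.

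Within the frames, a decreasing sequence has at most one point of each height. If its frame points start in the frame with shift $s$ and end in the frame with shift $s'$, then $s'\ge s$ and there are at most $\Lambda+1-(s'-s)$ of them.

A copy of $\sigma$ begins with a decreasing sequence of length $(\Lambda+1)+(d+1)$. By the above, this sequence consists of one point of each height of a single frame, say that of $(r,\ell)$, followed by $d+1$ points of the tail. The remaining points of the copy lie to the right of these tail points and vertically between the frame points. Hence they lie in the body, and their heights are those in $\sigma$ increased by $s(r,\ell)$.

In particular, the part $\varphi_r+2rH$ of $\sigma$ is mapped to a copy of $\varphi_r+8\ell$. Its heights are in $[H]$, so it lies in $\kappa$. □

## 6 Lower bounds

We can now show that the exponents in Theorems 6 and 7 and in Corollary 8 are optimal up to constant factors.

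**Theorem 11.** *There is $c>0$ such that, for every sufficiently large $k$, some permutation $\sigma$ of order $k$ has the following property. For every sufficiently small $\varepsilon>0$, there are permutations $\pi$ and $\tau$ of the same, arbitrarily large, order $N$ such that $\tau\in\mathrm{Av}(\sigma)$, $\mathrm{dist}_K(\pi,\mathrm{Av}(\sigma))\ge\varepsilon$, and*

1. *for every $M\le\varepsilon^{-ck}$, the distributions of the random subpermutations of order $M$ of $\pi$ and of $\tau$ have total variation distance at most $1/10$;*
2. *$\mathrm{dist}_\square(\pi,\tau)\le\varepsilon^{ck}$;*
3. *$\pi$ contains at most $\varepsilon^{ck^2}N^k$ copies of $\sigma$.*

*Proof.* Set $h=\lfloor k/C_3\rfloor$, and let $\sigma$ be the permutation of order $k$ from Section 5. Let $\pi$ and $\tau$ be the inflations of $W(\mu(n,\lambda))$ and $W(\nu(n,\lambda))$ in which every outer point is replaced with $\lambda b^h$ points. We refer to these sequences as outer blocks. By Lemma 10, $\tau$ avoids $\sigma$.

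Let $g$ be the order of $W(\kappa)$ for a skeleton $\kappa$. Then $g\le C_h2^n$, where $C_h$ does not depend on $n$ or $\lambda$. The sizes of the blocks give $N=g\lambda b^h$.

We first bound the distance of $\pi$ from $\mathrm{Av}(\sigma)$. Choose a random skeleton, making all choices of chains and points uniformly. Independently, choose a uniformly random point of each outer block. A position of level $\ell$ is chosen with probability $b^{-\ell}/(\lambda b^{h-\ell})=g/N$, and so is an outer position.

Call a pair of positions *critical* if they lie in different blocks and at least one of these blocks is outer or of level $0$. The two positions of a critical pair are chosen independently, so the pair is chosen with probability $(g/N)^2$.

Let $\pi'\in\mathrm{Av}(\sigma)$ have order $N$, and suppose that no chosen critical pair is discordant for $\pi$ and $\pi'$. Points with different labels are separated vertically by a frame point, so they keep their order in $\pi'$. Hence the chosen positions induce $W(\kappa)$ in $\pi'$, for some $\kappa$ satisfying the assumptions of Lemma 9. By Lemmas 9 and 10, $\pi'$ contains $\sigma$, which is impossible.

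So a discordant critical pair is always chosen. Taking expectations, we find at least $(N/g)^2$ discordant pairs. Therefore
$$\mathrm{dist}_K(\pi,\mathrm{Av}(\sigma))\ge g^{-2}.$$

Next, consider the $b^h$ hosts of level $h$. They occupy disjoint intervals of positions, each of length at most $g\lambda=N/b^h$. The permutation $\tau$ is obtained from $\pi$ by rearranging the points within these intervals and keeping their values. This has two consequences.

- A set of values induces the same subpermutation in $\pi$ and $\tau$ unless two of them belong to the same host of level $h$. The total variation distance in the first item is thus at most $M^2b^{-h}$.
- The ends of an interval of positions cut at most two of these hosts, so $\mathrm{dist}_\square(\pi,\tau)\le2b^{-h}$.

By Lemma 10, every copy of $\sigma$ in $\pi$ includes a configuration (F2). So it has $h+2$ points in one host of level $h$. The number of copies is at most
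$$b^h(N/b^h)^{h+2}N^{k-h-2}=b^{-h(h+1)}N^k.$$

Given $\varepsilon$, take the largest $n$ with $(C_h2^n)^{-2}\ge\varepsilon$. Then $b=\varepsilon^{-1/2+o(1)}$, and so $b\ge\varepsilon^{-2/5}$ when $\varepsilon$ is small. Set $c=1/(12C_3^2)$. Since $k\le2C_3h$, we have $ck\le h/6$ and $ck^2\le h^2/3$. All three items follow for small $\varepsilon$, and $N$ can be made arbitrarily large by increasing $\lambda$. □

By the first item, no algorithm that sees a random subpermutation of order at most $\varepsilon^{-ck}$ can both accept $\tau$ and reject $\pi$ with probability at least $2/3$. In particular, $M_0>\varepsilon^{-ck}$ in Theorem 1 for this property. The largest exponent needed for a property $\mathrm{Av}(\sigma)$ with $\sigma$ of order $k$ therefore lies between $ck$ and $k+1$.

We finish by showing that Theorem 6 has no extension to all hereditary properties. The proof uses a standard infinite antichain built from increasing oscillations.

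**Theorem 12.** *For every non-increasing function $f:(0,1)\to\mathbb N$, there is a hereditary property $\mathcal P$ with the following property. For every sufficiently small $\varepsilon$, there are arbitrarily large $N$ such that no algorithm that sees a random subpermutation of order $f(\varepsilon)$ of an input of order $N$ both accepts every member of $\mathcal P$ and rejects every $\pi$ with $\mathrm{dist}_K(\pi,\mathcal P)\ge\varepsilon$, each with probability at least $2/3$.*

*Proof.* The *inversion graph* of a permutation joins the pairs of points that are decreasing. Every path is an inversion graph. For $j\ge4$, take a permutation whose inversion graph is the path on $j$ vertices, and replace the two points at the ends of the path with decreasing pairs. Call the result $\alpha_j$. Its inversion graph $G_j$ consists of two triangles joined by a path, and no two non-adjacent vertices of $G_j$ have the same neighbourhood.

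Set $\varepsilon_j=1/(2(j+2)^2)$ and $L_j=100f(\varepsilon_{j+1})^2$. Let $\mathcal P$ consist of the permutations that, for every $j\ge4$, avoid $\alpha_j$ or have at most $L_j+j+2$ descents. Here a *descent* of $\pi$ is a position $x$ with $\pi(x)>\pi(x+1)$. Deleting a point does not increase the number of descents, so $\mathcal P$ is hereditary.

Given $\varepsilon\le\varepsilon_4$, choose $j$ with $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$. Let $t$ be a large multiple of $L_j$, and set $n=(j+2)t$ and $N=2n$. For $w\in\{0,1\}^n$, define $\pi_w$ as follows. Its first half is $\alpha_j$ with each point replaced by an increasing block of $t$ points. Its second half lies above the first. In the second half, the positions with $w_i=0$ form an increasing sequence, and those with $w_i=1$ form an increasing sequence above it.

We claim that $\pi_w$ avoids $\alpha_i$ for every $i\ne j$. The graph $G_i$ is connected and contains a triangle, while the inversion graph of the second half is bipartite. So a copy of $\alpha_i$ must lie in the first half. It uses at most one point of each block, since two such points are non-adjacent and have the same neighbourhood. Thus $G_i$ is a connected induced subgraph of $G_j$ containing both triangles, which forces $i=j$.

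Consider two distributions of $w$. In the first, $w$ consists of $L_j$ constant segments of equal length with independent uniform bits. Then $\pi_w$ has at most $L_j+j+2$ descents, so it belongs to $\mathcal P$. In the second, all bits are independent and uniform. Conditioned on the sampled positions of the second half lying in different segments, the samples from the two distributions are identically distributed. Their total variation distance is therefore at most $f(\varepsilon)^2/L_j\le1/100$.

It remains to show that, under the second distribution, $\mathrm{dist}_K(\pi_w,\mathcal P)\ge\varepsilon_j$ with probability tending to $1$ as $t\to\infty$. By standard concentration bounds, with such probability $w$ has at least $n/5$ factors $10$, and $\pi_w$ drops by at least $n/3$ at each of them. Fix such a word $w$, and let $\pi'\in\mathcal P$ have order $N$.

Suppose that $\pi'$ avoids $\alpha_j$. Then each of the $t^{j+2}$ transversals of the blocks of the first half contains a discordant pair. Each pair lies in at most $t^j$ transversals. So there are at least $t^2$ discordant pairs, and $\mathrm{dist}_K(\pi_w,\pi')\ge\varepsilon_j$.

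Otherwise, $\pi'$ has at most $L_j+j+2$ descents. The factors $10$ are pairwise disjoint, so for large $t$,
$$\sum_x|\pi_w(x)-\pi'(x)|\ge\Bigl(\frac n5-L_j-j-2\Bigr)\frac n3\ge\frac{n^2}{16}.$$
The term for $x$ is at most the number of discordant pairs containing $x$. Hence there are at least $n^2/32$ discordant pairs, and $\mathrm{dist}_K(\pi_w,\pi')\ge1/64\ge\varepsilon_j$. □
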